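# Fluctuations of interacting diffusions with general initial data: a line of Gaussian fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth model $dh_x=V'(h_{x-1}-h_x)\,dt+dB_x$ with a general potential $V$. Suppose that the equilibrium autocovariance of the slope at one site decays like $t^{-\gamma+o(1)}$ with $0<\gamma<1/2$. We prove that the height fluctuations are asymptotically Gaussian, compute their variance to leading order, and show that the initial data enter through a convolution in place of a variational formula. Under regular variation, the scaling limit is a skew fractional stochastic heat equation with dynamical exponent $1+\gamma$. As its slope varies, a single explicit model realizes every dynamical exponent in $(1,3/2)$, although it has a curved flux and product invariant measures with exponential tails.

## 1 Introduction

Let $B_x$, $x\in\mathbb Z$, be independent Brownian motions. The system

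$$dh_x(t)=V'\big(h_{x-1}(t)-h_x(t)\big)\,dt+dB_x(t) \tag{1.1}$$

is a basic model of random growth. It is the Brownian analogue of a TASEP in which the speed of a particle depends on the gap ahead of it. For $V(u)=e^u$ it describes the free energy of the O'Connell–Yor polymer. For general $V$ the gaps $\eta_x=h_{x-1}-h_x$ have a one-parameter family of product invariant measures. The growth velocity as a function of the mean gap is called the flux, and it is nonlinear unless $V$ is quadratic.

To describe fluctuations, one follows a characteristic and rescales height, space and time by $\epsilon^{-1/2}$, $\epsilon^{-1}$ and $\epsilon^{-z}$. Where the flux is curved, the Kardar–Parisi–Zhang (KPZ) scaling theory [Sp1, CQR] predicts $z=3/2$ and a universal limit. Up to signs and constants, the one-point law of that limit is the law of

$$\max_{y'}\big(\mathfrak h_0(y')+\mathcal A(y')-(y-y')^2\big), \tag{1.2}$$

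where $\mathfrak h_0$ is the initial profile and $\mathcal A$ is the Airy process. Corwin, Liu and Wang [CLW] proved this formula for parallel update TASEP and geometric last passage percolation. The full limit was later constructed in [MQR, DOV].

For (1.1), KPZ behavior has been predicted for essentially every non-quadratic potential [WFS, Chapter 1], [SS, Appendix A]. Landon, Noack and Sosoe [LNS] proved that the variance has order $t^{2/3}$ for a class of convex potentials. Diehl, Gubinelli and Perkowski [DGP] derived the KPZ equation from a weakly asymmetric version. Kołodziejek, Sorensen and Zeng [KSZ] obtained KPZ variance bounds for a broad class of monotone lattice recursions. They also gave a non-monotone recursion with nonzero nonlinearity and linear variance [KSZ, Example 4.11].

This paper identifies a continuum of other scaling limits of (1.1), and gives a criterion, involving only a one-dimensional diffusion, for convergence to each of them. Suppose that $\operatorname{Cov}(\eta_x(0),\eta_x(t))$ is regularly varying with index $-\gamma$, where $0<\gamma<1/2$. We prove that $z=1+\gamma$ and that (1.2) is replaced by

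$$\mathfrak h(\tau,y)=\mathbf E\,\mathfrak h_0(y-Z_\tau)+\mathfrak w(\tau,y). \tag{1.3}$$

Here $Z$ is a totally skewed $z$-stable process, $\mathbf E$ averages over $Z$, and $\mathfrak w$ is an explicit Gaussian field independent of $\mathfrak h_0$. The potential is fixed and no parameter is tuned. For

$$V(u)=\sqrt{1+u^2}+2\big(u+\sqrt{1+u^2}\big)\sin^2(u^2) \tag{1.4}$$

the result applies at every growth velocity $\theta\in(-1,1)$, with $z=(5-\theta)/4$.

The range $z<3/2$ is the natural one. On scale $\ell$ the slope fluctuates by $\ell^{-1/2}$, so a curved flux should be felt after time $\ell^{3/2}$. We prove nothing for $\gamma\ge 1/2$.

Fractional heat equations are known to arise in systems with several conserved quantities [Sp2, BGJ, JKO]. Here a single conserved field is slowed down by rare, deep wells of $V$, much as in Bouchaud's trap model [Bo]. The difficulty is to show that the nonlinearity, which has order one strength, leaves no trace in the limit for any $z<3/2$.

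The proof treats $x$ as the time variable. Each path $h_x(\cdot)$ is a Brownian motion with drift, so these paths form a Markov chain on Wiener space. One step of the chain splits into a linear part, a martingale increment and a nonlinear remainder. The linear part turns out to be convolution with a probability density, whose powers converge to the stable law in (1.3).

We control the remainder by an energy estimate in the spirit of Kipnis and Varadhan [KV] and of the second order Boltzmann–Gibbs principle [GJ]. The noise directly supplies dissipation of order $k^2$ at frequency $k$, which would suffice only for $z<4/3$. The main step improves this to $|k|^{3/2}$ on every fixed Wiener chaos. It uses the independence of the gap from the *sum* of the two noises that drive it, together with a recursion in the order of the chaos. Recursions of a related kind go back to Landim, Quastel, Salmhofer and Yau [LQSY].

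### Organization of the paper

Section 2 defines the model and states the results and technical tools. Section 3 deduces Theorems 2.3 and 2.4 from these tools, and Section 4 proves the corollaries. The tools are proved in Sections 5 and 6. The appendix contains two elementary proofs.

## 2 Model and main results

### 2.1 The stationary system

Throughout, $V$ is smooth and $V''$ grows at most polynomially. We fix $\theta\in\mathbb R$ such that

$$\mu(du)=\mathsf Z(\theta)^{-1}e^{\theta u-V(u)}\,du$$

is a probability measure with all moments finite. Its mean and variance are $\rho$ and $\chi$. The operator $Q=\partial_u^2-(V'-\theta)\partial_u$ generates a recurrent diffusion, reversible and ergodic for $\mu$, with semigroup $P_t$.

The following is a form of the Brownian Burke theorem of O'Connell and Yor [OY]. We include a proof in the appendix.

**Proposition 2.1.** *Let $A,B$ be independent two-sided standard Brownian motions.*

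*(a) The equation $d\eta=dA-dB-(V'(\eta)-\theta)\,dt$ has a stationary solution with marginal $\mu$ such that $\eta(t)$ is a function of the increments of $A-B$ before time $t$. The solution started at time $-T$ from an independent sample of $\mu$ converges to $\eta$ in $L^2$ at each fixed time as $T\to\infty$.*

*(b) The process $D(t)=A(t)-\eta(t)+\eta(0)$ is a standard Brownian motion whose increments before time $t$ are independent of $\eta(t)$. The triples $(\eta,A,D)$ and $(\eta(-\cdot),-D(-\cdot),-A(-\cdot))$ have the same law.*

Iterating the map $A\mapsto D$ with independent copies of $B$ gives a stationary Markov chain $(A_x)_{x\in\mathbb Z}$. Here $(\eta_x,A_x)$ is the pair $(\eta,D)$ built from $(A_{x-1},B_x)$. Put $h_0(t)=\theta t+A_0(t)$ and $h_x=h_{x-1}-\eta_x$. Then $h$ solves (1.1), and at each time the gaps are i.i.d. with law $\mu$. The centered height is

$$H_x(t)=h_x(t)-\theta t+\rho x .$$

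If $\mathsf Z$ is finite near $\theta$, the flux $\theta(\rho)$ satisfies $\theta'(\rho)=1/\chi$ and $\theta''(\rho)=-(\log\mathsf Z)'''/\chi^3$. The characteristic through the origin is $t=\chi x$.

### 2.2 Main result on height fluctuations

By the spectral theorem, for $t\ge0$,

$$\mathsf c(t):=\operatorname{Cov}(\eta(0),\eta(t))=\int_0^\infty e^{-\lambda t}\,m(d\lambda),\qquad \int m(d\lambda)=\chi,\qquad \int\lambda\,m(d\lambda)=1 .$$

The last integral is the Dirichlet form of the function $u$. Hence $\kappa(y):=-\mathsf c'(y)$ is the tail $\mathbf P(\xi>y)$ of a positive random variable $\xi$ with mean $\chi$.

Let $S_n,S_n'$ be independent random walks with steps distributed as $\xi$. The symbol $\mathbf E$ averages over auxiliary variables such as these, and $\mathbb E$ averages over the system. Set

$$\ell_n=\mathbf E|S_n-\chi n| .$$

**Definition 2.2.** We say that $\mathrm{Hyp}(\gamma)$ holds if $0<\gamma<1/2$ and $\mathsf c(t)=t^{-\gamma+o(1)}$ as $t\to\infty$. We then write $z=1+\gamma$.

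**Theorem 2.3.** *Assume $\mathrm{Hyp}(\gamma)$. Then $\ell_n=n^{1/z+o(1)}$, and for every real sequence $t_n$,*

$$\frac{\operatorname{Var}H_n(t_n)}{\mathbf E|t_n-S_n|}\to1,\qquad \frac{H_n(t_n)}{\sqrt{\mathbf E|t_n-S_n|}}\Rightarrow N(0,1).$$

In particular the fluctuations along the characteristic have size $n^{1/(2z)+o(1)}\gg n^{1/3}$.

*Remark 1.* For $V(u)=u^2/2$ the system is linear, $\xi$ is exponential, and the variance formula is an identity (compare [LNS]). Theorem 2.3 says that the same formula is asymptotically exact for nonlinear systems satisfying $\mathrm{Hyp}(\gamma)$.

### 2.3 Main result on general initial data

Write $h(0)=(h_x(0))_{x\in\mathbb Z}$ for the initial data, and define the linear functional

$$L(x,t)=\mathbf E\,H_{\lfloor (S_x-t)/\chi\rfloor}(0).$$

Define a symmetric kernel by setting, for $x\ge x'\ge0$,

$$\Gamma(x,t;x',t')=\tfrac12\mathbf E|t-t'-S_x+S'_{x'}|-\tfrac12\mathbf E|t-t'-S_{x-x'}| .$$

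**Theorem 2.4.** *Assume $\mathrm{Hyp}(\gamma)$. Let $(x_i,t_i)$, $1\le i\le k$, depend on $n$, with $x_i/n\to\tau_i\in(0,\infty)$ and $t_i-\chi x_i=O(\ell_n)$. Put $\Gamma_{ij}=\Gamma(x_i,t_i;x_j,t_j)$. Then for all $c\in\mathbb R^k$,*

$$\mathbb E\Big[\exp\Big(\frac{\mathrm i}{\sqrt{\ell_n}}\sum_ic_i\big(H_{x_i}(t_i)-L(x_i,t_i)\big)\Big)\,\Big|\,h(0)\Big]-\exp\Big(-\frac1{2\ell_n}\sum_{i,j}c_ic_j\Gamma_{ij}\Big)\to0\quad\text{in }L^1 .$$

Now suppose that $\mathsf c$ is regularly varying with index $-\gamma$. Define $a_n$ by $n\kappa(a_n)=1$. Let $Z,Z'$ be independent mean zero stable processes with Lévy measure $zy^{-1-z}\mathbf 1_{y>0}\,dy$. Set

$$\mathfrak h_n(\tau,y)=a_n^{-1/2}\,H_{\lfloor n\tau-a_ny/\chi\rfloor}(\chi n\tau),\qquad \tau\ge0,\ y\in\mathbb R .$$

Let $\mathfrak w$ be the centered Gaussian field whose covariance, for $\tau\ge\tau'$, is

$$\tfrac12\mathbf E|y-y'-Z_\tau+Z'_{\tau'}|-\tfrac12\mathbf E|y-y'-Z_{\tau-\tau'}| .$$

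**Corollary 2.5.** *Let $\mathsf c$ be regularly varying with index $-\gamma\in(-1/2,0)$.*

*(a) Given $h(0)$, the finite-dimensional distributions of $\mathfrak h_n(\tau,y)-\mathbf E\,\mathfrak h_n(0,y-Z_\tau)$ converge weakly, in probability, to those of $\mathfrak w$.*

*(b) The finite-dimensional distributions of $\mathfrak h_n$ converge to those of (1.3), with $\mathfrak h_0$ a two-sided standard Brownian motion independent of $\mathfrak w$.*

The field (1.3) solves

$$\partial_\tau\mathfrak h=\mathcal L\mathfrak h+c_z(-\Delta)^{(z-2)/4}\dot{\mathcal W},$$

where $\mathcal L$ is the generator of $-Z$, $\dot{\mathcal W}$ is space-time white noise, and $c_z$ is the constant for which Brownian increments are invariant.

*Remark 2.* Theorem 2.4 conditions on the entire microscopic initial configuration. It therefore remains valid if we condition the rescaled profile to lie near any prescribed continuous function vanishing at $0$, on any compact interval. It does not cover data that are microscopically atypical for equilibrium, such as exactly flat data.

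### 2.4 An explicit potential

**Corollary 2.6.** *Let $V$ be given by (1.4), let $\theta\in(-1,1)$, and put $\gamma=(1-\theta)/4$. Then $\mu$ has exponential tails and*

$$\mathsf c(t)\sim c_\theta\,t^{-\gamma}(\log t)^{3/2-\gamma}$$

*for some $c_\theta>0$. Hence Theorems 2.3 and 2.4 and Corollary 2.5 hold with $z=(5-\theta)/4$, and the fluctuation exponent is $2/(5-\theta)$. The flux has nonzero curvature for all $\theta$ outside a discrete subset of $(-1,1)$.*

### 2.5 Main technical tools

Replacing $V(u)$ by $V(u+\rho)-\theta u$ and $h$ by $H$, we assume from now on, except in Section 4.2, that $\theta=\rho=0$. Unlabelled norms are $L^2$ norms, and $C$ denotes constants independent of $n$. Our Fourier transform is $\hat f(\omega)=\int f(t)e^{-\mathrm i\omega t}dt$.

Define

$$\Phi(\omega)=\mathbf Ee^{\mathrm i\omega\xi}=\int\frac{\lambda^2\,m(d\lambda)}{\lambda-\mathrm i\omega},\qquad \mathsf s(\omega)=\int\frac{2\lambda\,m(d\lambda)}{\lambda^2+\omega^2},\qquad \sigma(\omega)=\omega^2\mathsf s(\omega).$$

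Then $\mathsf s$ is the spectral density of $\eta$, and

$$\sigma=2\operatorname{Re}(1-\Phi)=1-|\Phi|^2+|1-\Phi|^2 .$$

We also write $\Phi$ for the operator $\Phi f(s)=\mathbf Ef(s+\xi)$, whose multiplier is $\Phi(\omega)$.

**Lemma 2.7.** *Assume $\mathrm{Hyp}(\gamma)$. Then $\kappa(y)=y^{-z+o(1)}$ as $y\to\infty$, $\sigma(\omega)=|\omega|^{z+o(1)}$ as $\omega\to0$, and $\ell_n=n^{1/z+o(1)}$. For every $t$,*

$$\frac{\ell_n}2\le\frac12\mathbf E|S_n-S_n'|=\frac1{2\pi}\int\frac{1-|\Phi|^{2n}}{\omega^2}\,d\omega\le\mathbf E|t-S_n| . \tag{2.1}$$

*There are $\delta\in(0,1/16]$ and $\Lambda_0\in(0,1]$ such that for $0<|\omega|\le\Lambda_0$,*

$$|\omega|^{-1/2-4\delta}\le\mathsf s\le\chi|\omega|^{-1},\qquad |1-\Phi|^2\le\sigma/4,\qquad 1-|\Phi|^2\ge3\sigma/4 . \tag{2.2}$$

For a process $X$ write $X[e]=\int e(t)X(t)\,dt$. For real $e\in L^1$, let $\zeta[e]$ be the projection of $\mathbb E[\eta[e]\mid A]$ on the Wiener chaoses of order at least two. It is a functional of $A$, and it is the nonlinear remainder mentioned in the introduction.

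**Theorem 2.8.** *Assume $\mathrm{Hyp}(\gamma)$. Let $N=O(n)$, and let $e_1,\dots,e_N\in L^1$ be real, with Fourier transforms supported in $[-n^{-1/2},n^{-1/2}]$. For large $n$,*

$$\Big\|\sum_{x=1}^N\zeta[e_x](A_{x-1})\Big\|^2\le Cn^{-\delta/2}\sum_{x=1}^N\|\eta[e_x]\|^2 .$$

The last tool bounds how much the path $A$ reveals about the gap.

**Lemma 2.9.** *For real $e\in L^1$ and Lipschitz $\Psi:\mathbb R\to\mathbb R$,*

$$\operatorname{Var}\big(\mathbb E[\Psi(\eta[e])\mid A]\big)\le\operatorname{Lip}(\Psi)^2\int_{\mathbb R}\Big(\int_0^\infty|e(s+y)|\,\kappa(y)^{2/3}dy\Big)^2ds .$$

## 3 Proof of Theorems 2.3 and 2.4

In Sections 3.1 and 3.2 we assume $x_i/n\to\tau_i\in(0,\infty)$, while the $t_i$ are arbitrary. All estimates are uniform for bounded $c$. Let $N=\max_ix_i$, let $\mathcal G_x$ be the $\sigma$-field generated by the paths $H_{x'}$ with $x'\le x$, and put

$$\Xi=\sum_ic_i\big(H_{x_i}(t_i)-\mathbf EH_0(t_i-S_{x_i})\big).$$

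### 3.1 Linearization

By (5.3) below, the projection of $\eta(t)$ on the first chaos of $A$ is

$$\int_{-\infty}^t\kappa(t-s)\,dA(s)=A(t)-\mathbf EA(t-\xi).$$

Since $H_x=H_{x-1}-\eta_x$, it follows that

$$H_x[e]=H_{x-1}[\Phi e]-\zeta[e](A_{x-1})-\big(\eta_x[e]-\mathbb E[\eta_x[e]\mid\mathcal G_{x-1}]\big) \tag{3.1}$$

whenever $\int(1+|t|)|e(t)|\,dt<\infty$.

Fix an even Schwartz probability density $\varphi$ with $\hat\varphi$ supported in $[-1,1]$, and let $\Theta$ have density $\varphi$. For $x\le x_i$ let $p_{i,x}$ be the density of $t_i+\sqrt n\,\Theta-S_{x_i-x}$, so that

$$\hat p_{i,x}(\omega)=\hat\varphi(\sqrt n\,\omega)\,e^{-\mathrm i\omega t_i}\,\Phi(\omega)^{x_i-x}.$$

For $x>x_i$ put $p_{i,x}=0$. Define

$$e_x=\sum_ic_ip_{i,x},\qquad Y_x=\eta_x[e_x],\qquad \zeta_x=\zeta[e_x](A_{x-1}),\qquad \nu_x=Y_x-\mathbb E[Y_x\mid\mathcal G_{x-1}] .$$

Since $\|e_x\|_1\le C$, each moment of $Y_x$ is bounded uniformly in $x$ and $n$.

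Every $H_x$ has Brownian increments in time, so smoothing by $\sqrt n\,\Theta$ changes $\Xi$ by $O(n^{1/4})$ in $L^2$. Iterating (3.1) gives

$$\Big\|\Xi+\sum_{x=1}^N(\zeta_x+\nu_x)\Big\|\le Cn^{1/4}. \tag{3.2}$$

The quantity $\|\eta[p_{i,x}]\|^2=\frac1{2\pi}\int\mathsf s\,|\hat p_{i,x}|^2$ is nondecreasing in $x\le x_i$. By (2.1) and (2.2), its sum over $1\le x\le x_i$ is at most $\frac43\ell_{x_i}$. This is $O(\ell_n)$, because $\ell$ is increasing and subadditive. Therefore

$$\sum_{x=1}^{M}\mathbb EY_x^2\le C\,\frac Mn\,\ell_n\qquad(1\le M\le N). \tag{3.3}$$

Theorem 2.8 and (3.2) now give

$$\Big\|\Xi+\sum_{x=1}^N\nu_x\Big\|^2=o(\ell_n). \tag{3.4}$$

### 3.2 The martingale

Let $b_x$ be the integral in Lemma 2.9 with $e=e_x$. Split the inner integral at $y=\ell_n$ and use Young's inequality:

$$b_x\le2\|e_x\|^2\Big(\int_0^{\ell_n}\kappa^{2/3}\Big)^2+2\|e_x\|_1^2\int_{\ell_n}^\infty\kappa^{4/3}.$$

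Because $1<z<3/2$, the two integrals are $\ell_nn^{-2/3+o(1)}$ and $\ell_nn^{-4/3+o(1)}$. Also

$$\sum_x\|e_x\|^2\le C\int_{|\omega|\le\Lambda_0}\min(n,1/\sigma)\,d\omega=n^{1+o(1)}/\ell_n .$$

Hence

$$\sum_xb_x\le\ell_n\,n^{-1/3+o(1)} . \tag{3.5}$$

Lemma 2.9 with $\Psi(y)=y$ gives $\|\zeta_x\|^2\le\|\mathbb E[Y_x\mid\mathcal G_{x-1}]\|^2\le b_x$. With $\Psi(y)=\min(y^2,n^{2\epsilon})$ and the moment bounds on $Y_x$, it gives

$$\sum_x\big\|\mathbb E[Y_x^2\mid\mathcal G_{x-1}]-\mathbb EY_x^2\big\|_1\le2n^\epsilon\sum_x\sqrt{b_x}+O(1)\le n^{1/3+\epsilon+o(1)}\sqrt{\ell_n}.$$

Since $1/z>2/3$, this is $o(\ell_n)$ for small $\epsilon$. Thus

$$\sum_x\big\|\mathbb E[\nu_x^2\mid\mathcal G_{x-1}]-\mathbb EY_x^2\big\|_1=o(\ell_n). \tag{3.6}$$

Next we compute the variance. The variable $\zeta_x+\nu_x$ is $Y_x$ minus its projection on the first chaos of $A_{x-1}$. So

$$\|\zeta_x\|^2+\|\nu_x\|^2=\frac1{2\pi}\int\frac{\sigma-|1-\Phi|^2}{\omega^2}\,|\hat e_x|^2=\frac1{2\pi}\int\frac{1-|\Phi|^2}{\omega^2}\,|\hat e_x|^2 .$$

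Sum over $x$. For $x_i\ge x_j$, each of the ordered pairs $(i,j)$ and $(j,i)$ contributes $c_ic_j$ times

$$\frac1{2\pi}\int\hat\varphi(\sqrt n\,\omega)^2\operatorname{Re}\big[e^{-\mathrm i\omega(t_i-t_j)}\Phi^{x_i-x_j}\big]\frac{1-|\Phi|^{2x_j}}{\omega^2}\,d\omega .$$

Removing the factor $\hat\varphi^2$ costs $O(\sqrt n)$, because $|1-\hat\varphi(\omega)^2|\le C\min(1,\omega^2)$. The remaining integral is $\Gamma_{ij}$, by the identity $\int(1-\cos a\omega)\,\omega^{-2}d\omega=\pi|a|$. With (3.5) we obtain

$$\sum_x\mathbb EY_x^2=\sum_x\|\nu_x\|^2+o(\ell_n)=\sum_{i,j}c_ic_j\Gamma_{ij}+o(\ell_n). \tag{3.7}$$

Put $d_x=-\nu_x/\sqrt{\ell_n}$ and $v_x=\mathbb EY_x^2/\ell_n$. Conditioning successively on $\mathcal G_{N-1},\dots,\mathcal G_0$ and using Taylor's formula,

$$\Big\|\mathbb E\big[e^{\mathrm i\sum d_x}\mid\mathcal G_0\big]-e^{-\sum v_x/2}\Big\|_1\le\sum_x\Big(\big\|\mathbb E[d_x^2\mid\mathcal G_{x-1}]-v_x\big\|_1+\mathbb E|d_x|^3+v_x^2\Big). \tag{3.8}$$

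The right side tends to zero, by (3.6) and because $n\ell_n^{-3/2}\to0$.

### 3.3 Proof of Theorem 2.3

Take $k=1$ and $(x_1,t_1)=(n,t_n)$. The variable $\mathbf EH_0(t_n-S_n)$ is centered Gaussian and $\mathcal G_0$-measurable. Its variance is $\mathbf E|t_n-S_n|-\frac12\mathbf E|S_n-S_n'|$.

By (3.4), the rest of $H_n(t_n)$ is a martingale orthogonal to $\mathcal G_0$, up to an $L^2$ error $o(\sqrt{\ell_n})$. By (3.7) and (3.8), this martingale has variance $\frac12\mathbf E|S_n-S'_n|+o(\ell_n)$ and is asymptotically Gaussian given $\mathcal G_0$. Since $\mathbf E|t_n-S_n|\ge\ell_n/2$, both claims follow. ∎

### 3.4 Proof of Theorem 2.4

**The mean.** Fix $a\in(1/z,1)$. By stationarity and Theorem 2.3,

$$\|H_0(s)-H_{\lfloor-s/\chi\rfloor}(0)\|^2\le C(1+|s|)^a\qquad(s\in\mathbb R).$$

Since $\mathbf E|t_i-S_{x_i}|=O(\ell_n)$, Jensen's inequality gives

$$\|\mathbf EH_0(t_i-S_{x_i})-L(x_i,t_i)\|^2=O(\ell_n^a)=o(\ell_n).$$

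It remains to repeat (3.8) in a filtration that contains the initial data.

**Forgetting the past.** Let $\tilde{\mathcal G}_x$ be generated by $\mathcal G_x$ and the increments of all the $B_{x'}$ before time $0$. For $x\ge0$, the initial data $h(0)$ are $\tilde{\mathcal G}_x$-measurable. Define $\eta_x'$ and $Y_x'$ by resampling $B_x$ before time $0$. Then

$$\mathbb E[\Psi(Y_x')\mid\tilde{\mathcal G}_{x-1}]=\mathbb E[\Psi(Y_x)\mid\mathcal G_{x-1}] \tag{3.9}$$

for any $\Psi$ of polynomial growth.

After time $0$, the processes $\eta_x$ and $\eta_x'$ solve the same equation, so they do not cross. Write $\iota(u)=u$. For $t\ge0$ and $w=P_t\iota$ we get

$$\mathbb E|\eta_x(t)-\eta_x'(t)|=\mathbb E|w(\eta_x(0))-w(\eta'_x(0))|\le2\mu(|w|).$$

The function $w$ is nondecreasing with mean zero, so it vanishes at some $u_0$, and $\mathsf c(t)=\mu(|u-u_0||w|)$. If $u_0\ge0$, then, since $w_-$ and $\mathbf 1_{u\le-1}$ are both nonincreasing,

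$$\mathsf c(t)\ge\mu(w_-\mathbf 1_{u\le-1})\ge\mu(w_-)\,\mu(u\le-1)=\tfrac12\mu(|w|)\,\mu(u\le-1).$$

The case $u_0<0$ is symmetric. Consequently

$$\mathbb E|Y_x-Y_x'|\le C\int|e_x(t)|\,\mathsf c(\max(t,0))\,dt .$$

Let $M=\lfloor n^{1-\epsilon}\rfloor$ and $p=z-\epsilon$, with $\epsilon$ so small that $M\gg\ell_n$ and $p>1$. Burkholder's inequality gives $\mathbf E|S_j-\chi j|^p\le Cj$. So for $x>M$ the density $p_{i,x}$ puts mass at most $Cnx^{-p}$ on $(-\infty,\chi x/2]$. Therefore

$$\sum_{x>M}\mathbb E|Y_x-Y_x'|\le Cn\big(M^{-\gamma+o(1)}+nM^{-p}\big)=n^{1-\gamma+O(\epsilon)} .$$

Since $1-\gamma<1/z$, this is at most $n^{-\epsilon}\ell_n$ for small $\epsilon$. Truncating $|Y_x|+|Y_x'|$ at $n^{\epsilon/2}$ yields

$$\sum_{x>M}\big(\mathbb E|Y_x-Y'_x|^2+\mathbb E|Y_x^2-Y_x'^2|\big)=o(\ell_n). \tag{3.10}$$

**Conclusion.** Put $\tilde\nu_x=Y_x-\mathbb E[Y_x\mid\tilde{\mathcal G}_{x-1}]$. By (3.9),

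$$\nu_x-\tilde\nu_x=\mathbb E[Y_x-Y_x'\mid\tilde{\mathcal G}_{x-1}] .$$

This is a function of $(A_{x-1},B_x)$ with mean zero given $\mathcal G_{x-1}$, so these differences are orthogonal. By (3.3), (3.4) and (3.10),

$$\Big\|\Xi+\sum_{x>M}\tilde\nu_x\Big\|^2=o(\ell_n).$$

By (3.5), (3.9) and (3.10), the estimate (3.6) also holds for $(\tilde\nu_x,\tilde{\mathcal G}_x)_{x>M}$. Apply (3.8) to this martingale, conditionally on $\tilde{\mathcal G}_M$. The variance is identified by (3.3) and (3.7). ∎

## 4 Proofs of Corollaries 2.5 and 2.6

### 4.1 Proof of Corollary 2.5

By the monotone density theorem, $\kappa$ is regularly varying with index $-z$. Hence $(S_x-\chi x)/a_n\Rightarrow Z_\tau$ when $x/n\to\tau$. These variables are bounded in $L^p$ for $p<z$ [IL, Lemma 5.2.2]. It follows that $\ell_n/a_n\to\mathbf E|Z_1|$, and that $\Gamma/a_n$ converges to the covariance of $\mathfrak w$.

For $(x,t)=(\lfloor n\tau-a_ny/\chi\rfloor,\chi n\tau)$ we have

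$$a_n^{-1/2}L(x,t)=\mathbf E\,\mathfrak h_n\big(0,(t-S_x)/a_n\big).$$

We can couple the auxiliary variables so that $(t-S_x)/a_n\to y-Z_\tau$ in $L^1$. Since

$$\|\mathfrak h_n(0,y)-\mathfrak h_n(0,y')\|^2\le|y-y'|+\chi/a_n,$$

we may replace $a_n^{-1/2}L(x,t)$ by $\mathbf E\,\mathfrak h_n(0,y-Z_\tau)$ with a vanishing $L^2$ error. Theorem 2.4 then gives (a).

Part (b) follows from (a) and Donsker's theorem for $\mathfrak h_n(0,\cdot)$. The last display controls the contribution of large values of $|Z_\tau|$. ∎

### 4.2 Proof of Corollary 2.6

The tails of $\mu$ are exponential because $V(u)\ge|u|$. The function $\log\mathsf Z$ is analytic on $(-1,1)$ and diverges at $-1$. So it is not quadratic, and the zeros of its third derivative are isolated. It remains to find the asymptotics of $\mathsf c$.

Put $p=1-\theta$ and write $\mu(u)$ for the density of $\mu$. We have $V(u)=|u|+O(1/|u|)$ at $-\infty$, and $V(u)=u+4u\sin^2(u^2)+O(1/u)$ at $+\infty$. A period of $\sin^2(u^2)$ has length $O(1/u)$. Over one period, the averages of $e^{-4u\sin^2(u^2)}$ and $e^{4u\sin^2(u^2)}$ are asymptotic to $(4\pi u)^{-1/2}$ and $e^{4u}(4\pi u)^{-1/2}$. Hence, as $b\to\infty$,

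$$M(b):=\mu((b,\infty))\sim c_1b^{-1/2}e^{-pb},\qquad s(b):=\int_\rho^b\frac{du}{\mu(u)}\sim c_2b^{-1/2}e^{(p+4)b}. \tag{4.1}$$

The Laplace transform of $\mathsf c$ is

$$\tilde{\mathsf c}(\lambda)=\sup_\psi\big\{2\mu((u-\rho)\psi)-\lambda\mu(\psi^2)-\mu(\psi'^2)\big\}.$$

Let $J(\lambda)\le\tilde{\mathsf c}(\lambda)$ be the same supremum restricted to $\psi(\rho)=0$. The restricted supremum equals $\tilde{\mathsf c}(\lambda)$ if $\mu(\psi^2)$ is replaced by $\operatorname{Var}_\mu\psi$. When $\psi(\rho)=0$, splitting at a large value of $|u|$ gives

$$\mu(\psi)^2\le\epsilon\,\mu(\psi^2)+C_\epsilon\,\mu(\psi'^2).$$

So $\tilde{\mathsf c}(\lambda)\le J(\lambda)/(1-\epsilon)$ for small $\lambda$, and $\tilde{\mathsf c}\sim J$ as $\lambda\to0$.

The two half-lines decouple: $J=J_-+J_+$. Integration by parts shows that the left one contributes a bounded amount:

$$0\le J_-\le\int_{-\infty}^\rho\Big(\int_{-\infty}^u(v-\rho)\,\mu(dv)\Big)^2\frac{du}{\mu(u)}<\infty .$$

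For $J_+$, choose $b\to\infty$ with $\lambda s(b)M(b)=1$. Substitute $r=s(u)/s(b)$ and $\psi(u)=(b/\lambda)\phi(r)$. Then

$$J_+=\frac{b^2M(b)}\lambda\sup_{\phi(0)=0}I_b(\phi),\qquad I_b(\phi)=\int_0^\infty(2f_b\phi-\phi^2)\,d\mu_b-\int_0^\infty\phi'^2\,dr .$$

Here $f_b(r)=(u-\rho)/b$, and $\mu_b$ is the image of $\mu|_{(\rho,\infty)}/M(b)$. Let $\beta=p/(p+4)<1/3$. By (4.1), as $b\to\infty$:

- $\mu_b((r,\infty))\to r^{-\beta}=:\mu_\infty((r,\infty))$, and $f_b\to1$ locally uniformly on $(0,\infty)$;
- for $r\le1$ we have $0\le f_b\le2$ and $\mu_b((r,\infty))\le Cr^{-2/5}$;
- $\int_R^\infty f_b^2\,d\mu_b\to R^{-\beta}$ for every $R\ge1$.

Since $|\phi(r)|\le\sqrt r\,\|\phi'\|$, the interval $(0,\epsilon)$ contributes at most $C\epsilon^{1/10}\|\phi'\|$ to the first integral in $I_b$. The interval $(R,\infty)$ contributes at most $R^{-\beta}+o(1)$. In particular, near-maximizers have bounded $\|\phi'\|$, so they converge locally uniformly along subsequences.

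Define $I_\infty$ using $\mu_\infty$ and $f_\infty=1$. Let $I^*\in(0,\infty)$ be its supremum over $0\le\phi\le1$ with $\phi(0)=0$. Truncating a function to $[0,1]$ does not decrease $2\phi-\phi^2$ and does not increase $|\phi'|$. Together with the two tail bounds, this gives $\limsup_b\sup I_b\le I^*$. Conversely, $I_b(\phi)\to I_\infty(\phi)$ for each such $\phi$ with $\phi'\in L^2$. Hence $\sup I_b\to I^*$.

By (4.1), $1/\lambda\sim c_1c_2\,e^{4b}/b$. Therefore

$$\tilde{\mathsf c}(\lambda)\sim I^*b^2M(b)/\lambda\sim c\,\lambda^{\gamma-1}\big(\log(1/\lambda)\big)^{3/2-\gamma}.$$

Karamata's Tauberian theorem and the monotonicity of $\mathsf c$ finish the proof. ∎

## 5 The chaos expansion and proof of Lemma 2.9

### 5.1 Kernels

Let $\Delta_j=\{s_1>\dots>s_j\}\subset\mathbb R^j$. A square integrable functional $F$ of the increments of a Brownian motion has an expansion $F=\sum_j\int_{\Delta_j}F_j\,dA^{\otimes j}$. We extend each kernel $F_j$ symmetrically to $\mathbb R^j$. Nelson's hypercontractivity theorem [Ne] states that

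$$\sum_{j\ge0}(p-1)^j\int_{\Delta_j}F_j^2\le\|F\|_p^2\qquad(1<p\le2), \tag{5.1}$$

and that the reverse inequality holds for $p\ge2$.

Write $R_y=\partial_uP_y$. Norms of functions of $u$ are taken with respect to $\mu$. For $\psi\in L^2(\mu)$, Itô's formula gives

$$\psi(\eta(t))=\mu(\psi)+\int_{-\infty}^t(R_{t-s}\psi)(\eta(s))\,d(A-B)(s). \tag{5.2}$$

Let $g_y=R_y\iota$, where $\iota(u)=u$. Then $g_y\ge0$, because $P_y$ preserves monotonicity. The spectral theorem gives

$$\mu(g_y)=\kappa(y),\qquad\mu(g_yg_{y'})=\kappa(y+y'). \tag{5.3}$$

Iterate (5.2), as in [VK]. The $j$th kernel of $\mathbb E[\psi(\eta(0))\mid A]$, as a function of the successive gaps between $0>s_1>\dots>s_j$, is

$$k_j^\psi(y_1,\dots,y_j)=\mu(R_{y_j}\cdots R_{y_1}\psi).$$

With respect to the standard Brownian motion $(A-B)/\sqrt2$, the kernels of $\psi(\eta(0))$ are $2^{j/2}k_j^\psi$. So (5.1) gives

$$\sum_{j\ge0}(2p-2)^j\int_{\mathbb R_+^j}|k^\psi_j|^2\le\|\psi\|_p^2\qquad(1<p\le2). \tag{5.4}$$

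For complex $\psi$ we apply this to the real and imaginary parts.

Finally, for $j\ge1$ the $j$th kernel of $\mathbb E[\eta[e]\mid A]$ on $\Delta_j$ is

$$k_{j-1}^{\psi_{s_1}}(y_1,\dots,y_{j-1}),\qquad y_i=s_i-s_{i+1},\qquad\psi_s=\int_0^\infty e(s+y)\,g_y\,dy. \tag{5.5}$$

### 5.2 Proof of Lemma 2.9

Let $\eta'$ be built from $A$ and an independent copy $B'$ of $B$. We first show that the family $(\eta(t),\eta'(t))_{t\in\mathbb R}$ is associated, meaning that nondecreasing functions of it are nonnegatively correlated.

Start both equations at time $-T$ from independent samples of $\mu$. Truncate $V'$ to a Lipschitz function, and use the Euler scheme with a small step. The result is a nondecreasing function of independent variables, namely the initial values and the increments of $A$, $-B$ and $-B'$. It is therefore associated [EPW]. Association passes to limits in law. Remove the discretization and the truncation, and then let $T\to\infty$ using Proposition 2.1(a).

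We now argue as in Newman [New]. Assume $\operatorname{Lip}(\Psi)=1$. Put $X=\eta[\,|e|\,]$ and $Y=\Psi(\eta[e])$, and define $X',Y'$ from $\eta'$. The variables $X\pm Y$ are nondecreasing functionals of $\eta$. Hence

$$\operatorname{Cov}(X+Y,X'-Y')\ge0,\qquad\operatorname{Cov}(X-Y,X'+Y')\ge0 .$$

Adding these gives $\operatorname{Cov}(Y,Y')\le\operatorname{Cov}(X,X')$, that is,

$$\operatorname{Var}\mathbb E[Y\mid A]\le\|\mathbb E[X\mid A]\|^2 .$$

By (5.5) and (5.4) with $p=3/2$, the right side is at most $\int\|\psi_s\|_{3/2}^2\,ds$, where $\psi_s$ is built from $|e|$. By Hölder's inequality and (5.3),

$$\|g_y\|_{3/2}\le\|g_y\|_1^{1/3}\|g_y\|_2^{2/3}\le\kappa(y)^{2/3}.$$

Minkowski's inequality completes the proof. ∎

### 5.3 Decay of the kernels

**Lemma 5.1.** *Let $1<p<q\le2$ and $0\le b<2/p-1$. For $\psi\in L^2(\mu)$,*

$$\int_0^\infty(1+y)^b\,\|R_y\psi\|_p^2\,dy\le C\|\psi\|_q^2 .$$

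*Proof.* By the reverse Minkowski inequality in $L^{p/2}$, Burkholder's inequality and (5.2),

$$\int_0^\infty\|R_y\psi\|_p^2\,dy\le\Big\|\Big(\int_0^\infty|R_y\psi(\eta(-y))|^2dy\Big)^{1/2}\Big\|_p^2\le C\|\psi\|_p^2 .$$

This handles $y\le1$.

For $y>1$ put $w=P_y\psi$. Then

$$e^{-V(u)}w'(u)=\int_{-\infty}^ue^{-V}Qw=-\int_u^\infty e^{-V}Qw .$$

Using the first form for $u<0$ and the second for $u>0$, we get $\|w'\|_1\le\mu(|u|\,|Qw|)\le C_r\|Qw\|_r$ for every $r>1$.

A symmetric Markov semigroup is bounded analytic on $L^r$ for $1<r<\infty$ [St, Chapter III]. Thus $\|QP_y\|_{r\to r}\le C_r/y$, and so $\|R_y\|_{r\to1}\le C_r/y$. Also $\|R_y\|_{2\to2}\le y^{-1/2}$ by the spectral theorem. Riesz–Thorin interpolation with $r$ close to $1$ gives $\|R_y\|_{q\to p}\le Cy^{-1/p}$. This suffices because $b-2/p<-1$. ∎

We record two consequences. First, for $j\ge1$, $q\in(1,2]$ and $b\in[0,1)$,

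$$\int(1+y_1)^b\,|k_j^\psi|^2\le C\|\psi\|_q^2 . \tag{5.6}$$

To see this, apply (5.4) to $R_{y_1}\psi$ with $p$ close to $1$, and then Lemma 5.1.

Second, with $\varpi(y)=\prod_{i=1}^{10}(1+y_i)^{1/4}$,

$$\sum_{j\ge10}\Big(\frac{11}{10}\Big)^j\int\varpi\,|k_j^\psi|^2\le C\|\psi\|_{8/5}^2 . \tag{5.7}$$

Indeed, apply (5.4) to $R_{y_{10}}\cdots R_{y_1}\psi$ with $p=31/20$. Then apply Lemma 5.1 ten times, with $b=1/4$ and exponents increasing from $31/20$ to $8/5$.

## 6 Proof of Theorem 2.8

Let $TF(A)=\mathbb E[F(D)\mid A]$ be the transition operator of the chain $(A_x)$, and let

$$\mathcal D(F)=\|F(D)-TF(A)\|^2=\|F\|^2-\|TF\|^2 .$$

For a kernel $\phi$ on $\mathbb R^j$ put $[\phi]^2=\int|k|^{3/2}|\hat\phi(k)|^2dk$. Define

$$\mathcal H_r(F)=\sum_{j\ge1}r^{-j}\int_{\Delta_j}|\nabla F_j|^2,\qquad\mathcal N(F)^2=\sum_{j=2}^{10}[F_j]^2+\mathcal H_{11/10}(F).$$

Section 6.1 shows that $\zeta[e]$ is small in the norm dual to $\mathcal N$. Sections 6.2 and 6.3 bound $\mathcal N$ in terms of $\mathcal D$. Section 6.4 combines these bounds.

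### 6.1 One step of the nonlinearity

**Lemma 6.1.** *Let $e\in L^1$ be real, with $\hat e$ supported in $[-\Lambda,\Lambda]$ and $\Lambda\le\Lambda_0$. Then*

$$\|\zeta[e]\|\le C\Lambda^\delta\|\eta[e]\|,\qquad|\langle\zeta[e],G\rangle|\le C\Lambda^\delta\|\eta[e]\|\,\mathcal N(G).$$

*The same bounds hold for $\zeta^*[e]$, the part of $\mathbb E[\eta[e]\mid D]$ in the chaoses of order at least two.*

*Proof.* The last assertion follows from the others by the time reversal in Proposition 2.1(b).

Put $u_\omega=\int_0^\infty e^{\mathrm i\omega y}g_y\,dy$. By (5.3), $\|u_\omega\|_1\le\chi$ and $\|u_\omega\|_2^2=\mathsf s(\omega)/2$. Hence

$$\|u_\omega\|_q^2\le C\,\mathsf s(\omega)^{2-2/q}\qquad(1\le q\le2). \tag{6.1}$$

Let $K_j(s_1,y)$ be the kernel (5.5), extended by zero outside $\Delta_j$. Its Fourier transform in $s_1$ is $\hat e(\omega)\,k_{j-1}^{u_\omega}(y)$. Recall that $\|\eta[e]\|^2=\frac1{2\pi}\int\mathsf s|\hat e|^2$.

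By (5.4) with $p=3/2$, we have $\|\zeta[e]\|^2\le C\int\mathsf s^{2/3}|\hat e|^2$. With (2.2) this gives the first bound. For the second, write $\langle\zeta[e],G\rangle=\sum_{j\ge2}\int K_jG_j$ and split the sum.

*Orders $2\le j\le10$.* Let $(\omega,\vartheta)$ be the Fourier variables dual to $(s_1,y)$. Then $|k|^{3/2}\ge c(|\omega|^{3/2}+|\vartheta_1|^{3/2})$, so by Cauchy–Schwarz,

$$\Big|\int K_jG_j\Big|^2\le C[G_j]^2\int|\hat e(\omega)|^2\int\frac{\big|\widehat{k_{j-1}^{u_\omega}}(\vartheta)\big|^2}{|\omega|^{3/2}+|\vartheta_1|^{3/2}}\,d\vartheta\,d\omega .$$

Choose $q$ with $2-2/q=\delta$. Let $\mathsf n(y_1)$ be the $L^2$ norm of $k_{j-1}^{u_\omega}$ in the remaining variables. By (5.6), $\int(1+y_1)^{1-\delta}\mathsf n^2\le C\|u_\omega\|_q^2$. Split the kernel at $y_1=1/|\omega|$.

- The part with $y_1\le1/|\omega|$ contributes at most $C|\omega|^{-1/2}\big(\int_0^{1/|\omega|}\mathsf n\big)^2$ to the inner integral.
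- By Plancherel, the other part contributes at most $C|\omega|^{-3/2}\int_{1/|\omega|}^\infty\mathsf n^2$.

Both are at most $C|\omega|^{-1/2-\delta}\|u_\omega\|_q^2$. By (6.1) and (2.2), this is at most

$$C|\omega|^{-1/2-2\delta}\le C\Lambda^{2\delta}\mathsf s(\omega).$$

*Orders $j\ge11$.* The function $1/\varpi$ lies in $L^5(\mathbb R_+^{10})$. By Hölder's and Sobolev's inequalities,

$$\int_{\mathbb R_+^{10}}\phi^2/\varpi\le C\|\phi\|_{5/2}^2\le C\|\nabla\phi\|^2 .$$

Apply this in the variables $y_1,\dots,y_{10}$, with $s_{11},\dots,s_j$ fixed. It gives $\int_{\Delta_j}G_j^2/\varpi\le C\int_{\Delta_j}|\nabla G_j|^2$, with $C$ independent of $j$. By Cauchy–Schwarz, (5.7) and (6.1),

$$\Big|\sum_{j\ge11}\int K_jG_j\Big|^2\le C\,\mathcal H_{11/10}(G)\int\mathsf s^{3/4}|\hat e|^2 .$$

Finally, $\mathsf s^{3/4}\le\Lambda^{1/8}\mathsf s\le\Lambda^{2\delta}\mathsf s$ on the support of $\hat e$. ∎

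### 6.2 Dissipation from the noise

The next lemma rests on an integration by parts of Bismut type [Bi].

**Lemma 6.2.** *For every $r>1$ and $F\in L^2$, we have $\mathcal H_r(TF)\le C_r\,\mathcal D(F)$.*

*Proof.* Let $\phi$ be smooth with compact support in an interval $(a,b)$. Let $\Psi$ be a polynomial in finitely many Wiener integrals of $A$, and put $\nabla_\phi\Psi=\partial_\epsilon\Psi(A+\epsilon\phi)|_{\epsilon=0}$. We claim that

$$\mathbb E\Big[F(D)\Big(\Psi\int\phi'\,dA-\nabla_\phi\Psi\Big)\Big]=\mathbb E\Big[F(D)\,\Psi\int V''(\eta)\,\phi\,dB\Big]. \tag{6.2}$$

By density we may take $F$ bounded. Suppose first that $V''$ is bounded. The substitution

$$A\mapsto A+\epsilon\phi,\qquad\eta\mapsto\eta+\epsilon\phi,\qquad dB\mapsto dB-\big(V'(\eta+\epsilon\phi)-V'(\eta)\big)dt$$

preserves the equation for $\eta$ and leaves $dD$ unchanged. Apply Girsanov's theorem and differentiate at $\epsilon=0$. This gives (6.2), without using stationarity.

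In general, apply this argument after replacing the drift, during $[a,b]$ only, by one that agrees with $V'$ on $[-R,R]$ and has derivative $O(R^{C})$. The variable $\sup_{[a,b]}|\eta|$ has all moments finite. So the modification matters with probability smaller than any power of $1/R$, and (6.2) follows as $R\to\infty$.

Now let $\phi(t,A)=\sum_i\phi_i(t)\Psi_i(A)$ be a finite sum of such products, with chaos kernels $\phi^{(j)}(t,\cdot)$. Put $G=TF$. After summing over $i$, the left side of (6.2) is

$$\sum_j\int dt\int_{\Delta_j}G_{j+1}(t,\cdot)\,\partial_t\phi^{(j)}(t,\cdot).$$

The integrals against $B$ have mean zero given $A$. So on the right side we may replace $F(D)$ by $F(D)-G(A)$. By the Itô isometry given $A$, the square of the right side is at most

$$\mathcal D(F)\int\mathbb E\big[V''(\eta(t))^2\phi(t,A)^2\big]dt .$$

By Hölder's inequality and hypercontractivity, the last integral is at most

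$$C_r\int\|\phi(t,A)\|_{1+r}^2\,dt\le C_r\sum_jr^j\int dt\int_{\Delta_j}|\phi^{(j)}|^2 .$$

By duality, $\sum_jr^{-j}\int dt\int_{\Delta_j}|\partial_tG_{j+1}|^2\le C_r\mathcal D(F)$. By symmetry of the kernels, the $j$th double integral equals $\int_{\Delta_{j+1}}|\nabla G_{j+1}|^2$. ∎

### 6.3 Improved dissipation

For $F,G\in L^2$ put

$$\mathcal Q(F,G)=\|F(D)-G(A)\|^2+\mathcal H_{21/20}(F)+\mathcal H_{21/20}(G).$$

**Proposition 6.3.** *For every $M\ge1$ there is $C$ such that for all $\Lambda\in(0,\Lambda_0]$ and all $F,G$,*

$$\mathcal N(G)^2\le C\Lambda^{-1/2}\mathcal Q(F,G)+C\Lambda^M\big(\|F\|^2+\|G\|^2\big).$$

*Proof.* We may assume that $\mathcal Q=\mathcal Q(F,G)$ is finite. By truncating the expansions and passing to the limit, we may also assume that $F$ and $G$ have finitely many nonzero kernels. Write $A(f)=\int f\,dA$, and similarly for the other Brownian motions.

Let $U=(A+B)/\sqrt2$ and $W=(A-B)/\sqrt2$. These are independent, and $\eta$ is a function of $W$. As shown in the appendix,

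$$A=(U+W)/\sqrt2,\qquad D=(U+\tilde W)/\sqrt2, \tag{6.3}$$

where $\tilde W$ is a standard Brownian motion that is also a function of $W$.

**Step 1: the first chaos.** Set

$$\varepsilon(F,G)=\big\|\mathbb E[F(D)-G(A)\mid W]\big\|+\Lambda^\delta\big(\mathcal N(F)+\mathcal N(G)\big).$$

We show that

$$\int_{-\Lambda}^\Lambda\sigma\big(|\hat F_1|^2+|\hat G_1|^2\big)\le C\varepsilon(F,G)^2 . \tag{6.4}$$

Let $f$ be a real Schwartz function with $\hat f$ supported in $[-\Lambda,\Lambda]$. The variable $X=\eta[f']=D(f)-A(f)$ is $W$-measurable, and $\|X\|^2=\frac1{2\pi}\int\sigma|\hat f|^2\le4\|f\|^2$. By (5.5) and time reversal,

$$\mathbb E[X\mid A]=-A\big((1-\Phi)f\big)+\zeta[f'],\qquad\mathbb E[X\mid D]=D\big((1-\Phi^*)f\big)+\zeta^*[f'] .$$

Pair $F(D)-G(A)$ with $X$, bound the terms containing $\zeta$ and $\zeta^*$ by Lemma 6.1, and optimize over $f$. This gives

$$\int_{-\Lambda}^\Lambda\frac{|\mathsf a|^2}\sigma\le C\varepsilon^2,\qquad\text{where}\quad\mathsf a=(1-\Phi)\hat F_1+(1-\bar\Phi)\hat G_1 .$$

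Next pair $F(D)-G(A)$ with the $W$-measurable variable

$$X'=\sqrt2\,W(f)=\sqrt2\,\tilde W(f)-2X .$$

Here $\mathbb E[X'\mid A]=A(f)$ and $\mathbb E[X'\mid D]=D(f)-2\mathbb E[X\mid D]$. The same argument gives

$$\int_{-\Lambda}^\Lambda|\mathsf b|^2\le C\varepsilon^2,\qquad\text{where}\quad\mathsf b=(2\Phi-1)\hat F_1-\hat G_1 .$$

Eliminating $\hat G_1$,

$$\mathsf a+(1-\bar\Phi)\mathsf b=\big(\sigma-2|1-\Phi|^2\big)\hat F_1 .$$

By (2.2), $\sqrt\sigma\,|\hat F_1|\le2|\mathsf a|/\sqrt\sigma+|\mathsf b|$. Also $|\hat G_1|\le3|\hat F_1|+|\mathsf b|$ and $\sigma\le4$. This proves (6.4).

**Step 2: higher chaoses.** For $i\ge0$ and $\mathbf t\in\mathbb R^i$, let $F^{\mathbf t}$ be the $i$th Malliavin derivative of $F$ at $\mathbf t$. Its kernels are $F^{\mathbf t}_j=F_{j+i}(\cdot,\mathbf t)$.

Condition on $W$ and expand $F(D)-G(A)$ in the chaoses of $U$. By (6.3), its $i$th kernel is $2^{-i/2}\,\mathbb E[F^{\mathbf t}(D)-G^{\mathbf t}(A)\mid W]$. Hence

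$$\int_{\mathbb R^i}\big\|\mathbb E[F^{\mathbf t}(D)-G^{\mathbf t}(A)\mid W]\big\|^2d\mathbf t\le2^i\,i!\,\|F(D)-G(A)\|^2 .$$

We also have $\int[F_j^{\mathbf t}]^2d\mathbf t\le C[F_{j+i}]^2$. Since $(j+i)!/j!$ is polynomial in $j$ and $21/20<11/10$,

$$\int\mathcal H_{11/10}(F^{\mathbf t})\,d\mathbf t\le C_i\,\mathcal H_{21/20}(F).$$

The same two bounds hold for $G$.

Put $E_l=[F_l]^2+[G_l]^2$. Apply (6.4) to $(F^{\mathbf t},G^{\mathbf t})$ with $i=l-1$, and integrate over $\mathbf t$. Use $|\omega|^{3/2}\le\sigma(\omega)$ for $|\omega|\le\Lambda$, and $|\omega|^{3/2}\le\Lambda^{-1/2}\omega^2$ for $|\omega|>\Lambda$. Because the kernels are symmetric, it is enough to control one frequency. We obtain

$$E_l\le C_l\Big(\Lambda^{-1/2}\mathcal Q+\Lambda^{2\delta}\sum_{j=l+1}^{l+9}E_j\Big).$$

Iterate this inequality $\lceil M/(2\delta)\rceil$ times. Then use the crude bound $E_j\le C_j(\mathcal Q+\|F\|^2+\|G\|^2)$, which follows from $|k|^{3/2}\le1+|k|^2$. Summing over $2\le l\le10$ proves the proposition. ∎

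### 6.4 The energy estimate

Write $r_x=\zeta[e_x]$, with $r_x=0$ for $x>N$, and put $\Sigma=\sum_x\|\eta[e_x]\|^2$. By Lemma 6.1 with $\Lambda=n^{-1/2}$, we have $\sum_x\|r_x\|^2\le Cn^{-\delta}\Sigma$.

Define $F_x=r_x+TF_{x+1}$, with $F_x=0$ for $x>N$. Let

$$\mathsf v_x=\Big\|\sum_{y\ge x}r_y(A_{y-1})\Big\|^2,\qquad\mathsf v=\max_{1\le x\le N}\mathsf v_x .$$

Decomposing the sum into martingale differences, and alternatively expanding the square, gives

$$\mathsf v_x=\|F_x\|^2+\sum_{y>x}\mathcal D(F_y)=\sum_{y\ge x}\big(\|r_y\|^2+2\langle r_y,TF_{y+1}\rangle\big). \tag{6.5}$$

Since $TF_{y+1}=Tr_{y+1}+T^2F_{y+2}$, the second expression and Lemma 6.1 yield

$$\mathsf v\le Cn^{-\delta}\Sigma+C\big(n^{-\delta}\Sigma\big)^{1/2}\Big(\sum_{y=1}^N\mathcal N(T^2F_{y+2})^2\Big)^{1/2}. \tag{6.6}$$

The seminorm $\mathcal D^{1/2}$ is bounded by the $L^2$ norm, and $TF_{y+2}=F_{y+1}-r_{y+1}$. So Lemma 6.2 gives

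$$\mathcal Q(TF_{y+2},T^2F_{y+2})\le C\big(\mathcal D(F_{y+2})+\mathcal D(F_{y+1})+\|r_{y+1}\|^2\big).$$

Apply Proposition 6.3 to this pair, with $\Lambda=n^{-\delta}$ and $M=1/\delta$. Sum over $y$ and use the first expression in (6.5):

$$\sum_{y=1}^N\mathcal N(T^2F_{y+2})^2\le Cn^{\delta/2}\big(\mathsf v+n^{-\delta}\Sigma\big)+C\frac Nn\,\mathsf v .$$

Inserting this in (6.6) and solving for $\mathsf v$ gives $\mathsf v\le Cn^{-\delta/2}\Sigma$. This proves Theorem 2.8. ∎

## Appendix: Proofs of Proposition 2.1 and Lemma 2.7

**Proof of Proposition 2.1.** We may take $\theta=0$. Let $\eta$ be the stationary diffusion with generator $Q$, and let $U$ be an independent Brownian motion. Define

$$\sqrt2\,dW=d\eta+V'(\eta)\,dt,\qquad\sqrt2\,d\tilde W=-d\eta+V'(\eta)\,dt .$$

Then $W$ is a standard Brownian motion whose increments after $t$ are independent of $(\eta(s))_{s\le t}$. By reversibility, $\tilde W$ has the same properties in reversed time.

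Put $A=(U+W)/\sqrt2$ and $B=(U-W)/\sqrt2$. Then $\eta$ solves the required equation, and $D=(U+\tilde W)/\sqrt2$. This proves (b) and (6.3).

For (a), let $\eta,\eta'$ be conditionally independent copies given $W$. The pair is stationary. Both solve the same equation with locally Lipschitz drift, so the sign of $\eta-\eta'$ is constant in time. With $f=\arctan$, ergodicity of each copy gives

$$\mathbb E|f(\eta(0))-f(\eta'(0))|=\mathbb E\Big|\frac1T\int_0^T\big(f(\eta)-f(\eta')\big)dt\Big|\to0 .$$

So $\eta=\eta'$, and $\eta$ is a function of $W$. By independence of the future increments, $\eta(t)$ depends only on the increments before $t$.

Let $m_T$ be the conditional mean of $\eta(t)$ given the increments of $W$ after $-T$. Then $m_T\to\eta(t)$ in $L^2$. The solution restarted at $-T$ has the same joint law with these increments as $\eta$. Its value at time $t$ is therefore at the same $L^2$ distance from $m_T$, and it converges to $\eta(t)$. ∎

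**Proof of Lemma 2.7.** Since $\kappa=-\mathsf c'$ is decreasing,

$$\tfrac t2\,\kappa(t)\le\mathsf c(t/2),\qquad t^{1+\epsilon}\kappa(t)\ge\mathsf c(t)-\mathsf c(t^{1+\epsilon}).$$

Hence $\kappa(t)=t^{-z+o(1)}$. Next,

$$\mathsf s(\omega)\asymp\int\frac{\lambda\,m(d\lambda)}{(\lambda+|\omega|)^2}=\int_0^\infty ye^{-|\omega|y}\kappa(y)\,dy=|\omega|^{z-2+o(1)} .$$

We also have $2\lambda/(\lambda^2+\omega^2)\le1/|\omega|$ and $|1-\Phi|\le\chi|\omega|$. Since $z<3/2$, these facts give (2.2).

In (2.1), the inequalities are Jensen's inequality and the triangle inequality. The equality follows from $\int(1-\cos a\omega)\,\omega^{-2}d\omega=\pi|a|$. Taking $t=\chi n$ and using (2.2),

$$\ell_n\asymp1+\int_{|\omega|\le\Lambda_0}\frac{\min(1,n\sigma)}{\omega^2}\,d\omega=n^{1/z+o(1)} .$$

∎

## References

[BGJ] C. Bernardin, P. Gonçalves, M. Jara, *3/4-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise*, Arch. Ration. Mech. Anal. 220 (2016).

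[Bi] J.-M. Bismut, *Large Deviations and the Malliavin Calculus*, Birkhäuser, 1984.

[Bo] J.-P. Bouchaud, *Weak ergodicity breaking and aging in disordered systems*, J. Phys. I France 2 (1992).

[CLW] I. Corwin, Z. Liu, D. Wang, *Fluctuations of TASEP and LPP with general initial data*, Ann. Appl. Probab. 26 (2016).

[CQR] I. Corwin, J. Quastel, D. Remenik, *Renormalization fixed point of the KPZ universality class*, J. Stat. Phys. 160 (2015).

[DGP] J. Diehl, M. Gubinelli, N. Perkowski, *The Kardar–Parisi–Zhang equation as scaling limit of weakly asymmetric interacting Brownian motions*, arXiv:1606.02331.

[DOV] D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022).

[EPW] J. Esary, F. Proschan, D. Walkup, *Association of random variables, with applications*, Ann. Math. Statist. 38 (1967).

[GJ] P. Gonçalves, M. Jara, *Nonlinear fluctuations of weakly asymmetric interacting particle systems*, Arch. Ration. Mech. Anal. 212 (2014).

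[IL] I. Ibragimov, Yu. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[JKO] M. Jara, T. Komorowski, S. Olla, *Superdiffusion of energy in a chain of harmonic oscillators with noise*, Comm. Math. Phys. 339 (2015).

[KSZ] B. Kołodziejek, E. Sorensen, X. Zeng, *KPZ and Edwards–Wilkinson scale fluctuation bounds for a generalized class of lattice growth models*, arXiv:2612.24334.

[KV] C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).

[LNS] B. Landon, C. Noack, P. Sosoe, *KPZ-type fluctuation exponents for interacting diffusions in equilibrium*, arXiv:2011.12812.

[LQSY] C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau, *Superdiffusivity of asymmetric exclusion process in dimensions one and two*, Comm. Math. Phys. 244 (2004).

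[MQR] K. Matetski, J. Quastel, D. Remenik, *The KPZ fixed point*, Acta Math. 227 (2021).

[Ne] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).

[New] C. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980).

[OY] N. O'Connell, M. Yor, *Brownian analogues of Burke's theorem*, Stochastic Process. Appl. 96 (2001).

[Sp1] H. Spohn, *KPZ scaling theory and the semi-discrete directed polymer model*, arXiv:1201.0645.

[Sp2] H. Spohn, *Nonlinear fluctuating hydrodynamics for anharmonic chains*, J. Stat. Phys. 154 (2014).

[SS] T. Sasamoto, H. Spohn, *Point-interacting Brownian motions in the KPZ universality class*, arXiv:1411.3142.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.

[VK] A. Veretennikov, N. Krylov, *On explicit formulas for solutions of stochastic equations*, Math. USSR Sb. 29 (1976).

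[WFS] T. Weiss, P. Ferrari, H. Spohn, *Reflected Brownian Motions in the KPZ Universality Class*, Springer, 2017; arXiv:1702.03910.
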